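\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Rectangular coordinates and the supercrank\\
for partitions into three parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p(n,3)$ count the partitions of $n$ into three parts, and let
$m\equiv-1\pmod 6$ be prime. Breuer, Eichhorn, and Kronholm proved that the
largest part minus the smallest part, taken modulo $m$, witnesses every instance
of $m\mid p(n,3)$. We give a short bijective proof. One formula, independent of
$m$, places the partitions in a rectangular array so that the statistic becomes
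the linear form $x+3y$. Cyclic shifts of the array are then the required
bijections. We also show that the statistic is a supercrank modulo a prime $m$
exactly when $m\equiv2\pmod3$.
\end{abstract}

\section{Introduction}

Ramanujan's congruences \cite{Ram} state that $p(5n+4)$, $p(7n+5)$, and
$p(11n+6)$ are divisible by $5$, $7$, and $11$, respectively. Dyson \cite{Dyson}
asked for statistics that split the partitions in question into classes of equal
size, and for proofs that work with the partitions directly. His rank, the
largest part minus the number of parts, does the splitting modulo $5$ and $7$, as
Atkin and Swinnerton-Dyer showed \cite{AS}. The crank of Andrews and Garvan
\cite{AG} does it for all three moduli. Garvan, Kim, and Stanton \cite{GKS} found
further statistics that come with explicit bijections between the classes.

For partitions into three parts, one statistic can account for all of the
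divisibility by a given prime. Such a statistic is called a \emph{supercrank}.
Breuer, Eichhorn, and Kronholm \cite{BEK} proved that the largest part minus the
smallest part is a supercrank modulo every prime $m\equiv-1\pmod6$. They gave two
proofs, and we know of no others. The first uses Ehrhart theory to cut the set of
partitions into six triangles, and assembles these into a rectangle in a
separate way for each of nine residue classes of $n$ modulo $6m$. The second
walks along the rows of the partition triangle and passes between rows by a
piecewise rule, again given separately for each of the nine classes. Dissections
of lattice polygons were later used by Eichhorn, Engle, and Kronholm \cite{EEK}
to obtain cranks for coefficients of Gaussian polynomials.

In this paper, we replace the nine constructions by one. If $n=6k+r$ with
$|r|\leq2$, we give the partition $\lambda_1+\lambda_2+\lambda_3$ of $n$ the
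coordinates
\begin{equation}\label{eq:Phi}
 y=\max\left\{\floor{\frac{\lambda_2-\lambda_3}{3}},\;k-\lambda_3\right\},
 \qquad x=\lambda_1-\lambda_3-3y.
\end{equation}
A few inequalities show that the points $(x,y)$ fill an array with $k$ rows and
$3k+r$ columns. The idea of cycling along a side of a rectangle of this size is
taken from \cite{BEK}. What is new here is the map \eqref{eq:Phi}. It does not
involve $m$, and the identity $\lambda_1-\lambda_3=x+3y$ is built into it, so
there are no pieces whose crank values must be matched along their edges. No
result of \cite{BEK} is used.

Section~\ref{sec:arith} recalls the formula for $p(n,3)$ and determines when $m$
divides it. Section~\ref{sec:statement} contains the definitions and the main
theorem. In Section~\ref{sec:coordinates} we show that \eqref{eq:Phi} is a
bijection, and in Section~\ref{sec:proof} we deduce the theorem.
Section~\ref{sec:other}, which the main proof does not need, treats the other
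primes. Section~\ref{sec:conclusion} has some closing remarks.

\section{The Arithmetic of $p(n,3)$}\label{sec:arith}

\subsection{The classical formula.}

Throughout, we write
\[
 n=6k+r,\qquad k\geq0,\quad -2\leq r\leq3,\qquad\text{and}\qquad \ell=n-3k=3k+r.
\]
In this notation, the formula of De Morgan and Warburton (see
\cite[Chapter III]{Dickson}) reads
\begin{equation}\label{eq:count}
 p(n,3)=\begin{cases} k\ell & \text{if } |r|\leq2,\\
 (k+1)^3-k^3 & \text{if } r=3.\end{cases}
\end{equation}
It will be proved again in Section~\ref{sec:coordinates}, where it falls out of
the bijection.

\subsection{Divisibility modulo $m$.}

The following characterization is \cite[Proposition 2.1]{BEK}.

\begin{proposition}\label{prop:div}
Let $m\equiv-1\pmod6$ be prime. Then $m\mid p(n,3)$ if and only if $|r|\leq2$ and
$m\mid k\ell$. Equivalently,
\[
 n\equiv 0,\ \pm1,\ \pm2,\ \pm(2m-2),\ \text{or}\ \pm(2m+1)\pmod{6m}.
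\]
\end{proposition}

\begin{proof}
Since $3\nmid m-1$, cubing is injective modulo $m$. Hence $m\nmid(k+1)^3-k^3$,
and \eqref{eq:count} gives the first statement. As $12k\ell=(n-r)(n+r)$, we have
$m\mid k\ell$ exactly when $n\equiv\pm r\pmod m$. Together with
$n\equiv r\pmod6$, this says that $n\equiv r$ or $n\equiv-(2m+1)r\pmod{6m}$.
Taking $r=0,\pm1,\pm2$ gives the list.
\end{proof}

\section{Cranks, Supercranks, and the Main Theorem}\label{sec:statement}

Let $P(n,3)$ be the set of integer vectors
$\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with sum $n$ and
$\lambda_1\geq\lambda_2\geq\lambda_3\geq1$. We follow the terminology of
\cite[Section 3]{BEK}, in which the bijections are part of what must be supplied.

\begin{definition}
A statistic on $P(n,3)$ with values in $\Z/m\Z$ is a \emph{crank witnessing}
$m\mid p(n,3)$ if it comes with an explicit permutation $\pi$ of $P(n,3)$ that
maps the class $S_i$ of partitions with value $i$ bijectively onto $S_{i+1}$, for
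every $i\in\Z/m\Z$. It is a \emph{supercrank} if it is such a crank for every
$n\geq0$ with $m\mid p(n,3)$.
\end{definition}

The powers of $\pi$ then give bijections between any two classes. The statistic
of interest is
\[
 c_{LS}(\lambda)=\lambda_1-\lambda_3 \bmod m.
\]

\begin{theorem}[{\cite[Theorem 3.4]{BEK}}]\label{thm:main}
For every prime $m=6j-1$, the statistic $c_{LS}$ is a supercrank. That is, it
witnesses $m\mid p(n,3)$ for all of the $n$ listed in
Proposition~\ref{prop:div}.
\end{theorem}

Here is the idea of the proof. The partitions with $\lambda_1-\lambda_3=d$ form a
string, indexed by consecutive values of $\lambda_3$. We lay this string along
the line $x+3y=d$ and slide it until it meets the bottom or the right side of the
rectangle. The two possible stopping places are the two terms of the maximum in
\eqref{eq:Phi}. The strings turn out to fill the rectangle exactly.

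\section{Rectangular Coordinates for Partitions}\label{sec:coordinates}

Suppose that $k\geq1$ and $|r|\leq2$. Define
\[
 R=X\times\{0,1,\dots,k-1\},\qquad\text{where}\qquad
 X=\begin{cases}\{1,2,3,\dots,\ell\} & \text{if } r\neq0,\\
 \{0,2,3,\dots,\ell\} & \text{if } r=0.\end{cases}
\]
Thus $R$ always has $k$ rows and $\ell$ columns. When $r=0$, its first column is
labeled $0$ instead of $1$.

\begin{lemma}\label{lem:rect}
The map $\Phi:\lambda\mapsto(x,y)$ given by \eqref{eq:Phi} is a bijection from
$P(n,3)$ onto $R$, and $\lambda_1-\lambda_3=x+3y$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:Phi} to an arbitrary $\lambda\in\Z^3$ with sum $n$. Write
$\lambda=(c+d,\,c+b,\,c)$, so that $b+d+3c=n$. Then $\lambda$ is a partition
exactly when $c\geq1$ and $0\leq b\leq d$. Since
$\floor{b/3}=\floor{(n-d)/3}-c$, the equations \eqref{eq:Phi} are equivalent to
\begin{equation}\label{eq:inverse}
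 d=x+3y,\qquad c=\max\left\{\floor{\frac{n-d}{3}},\;k\right\}-y.
\end{equation}
So each $(x,y)\in\Z^2$ comes from exactly one $\lambda$. It remains to show that
$\lambda$ is a partition if and only if $(x,y)\in R$.

Let $\rho\in\{0,1,2\}$ be the remainder of $b$ modulo $3$. The definition of $y$
says that
\[
 \text{(A)}\quad b\leq 3y+\rho\qquad\text{and}\qquad
 \text{(B)}\quad c\geq k-y,
\]
with equality in at least one of the two. Because $\ell-b-x=3(c-k+y)$, we may
also write (B) as $x\leq\ell-b$. Next, $x+\rho\equiv d+b\equiv r\pmod3$, and this
implies that
\begin{equation}\label{eq:X}
 x\in X\quad\Longleftrightarrow\quad \rho\leq x\leq\ell.
\end{equation}
Indeed, only $x=0$ and $x=1$ need checking. For $x=0$ both sides say $r=0$, and
for $x=1$ both sides say $r\neq0$.

Suppose that $(x,y)\in R$. Then $c\geq k-y\geq1$ by (B), and
$b\leq3y+\rho\leq3y+x=d$ by (A) and \eqref{eq:X}. Also $b\geq0$, since $b$ equals
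$3y+\rho$ or $\ell-x$. Hence $\lambda$ is a partition.

Conversely, suppose that $\lambda$ is a partition. Then
$2b\leq b+d=n-3c\leq n-3$, so
\[
 0\leq b\leq 3k+\frac{r-3}{2}<3k.
\]
As $y=\max\{\floor{b/3},k-c\}$, this gives $0\leq y<k$. By (B), $x\leq\ell$. If
equality holds in (A), then $x=d-b+\rho\geq\rho$. If it holds in (B), then
$x=\ell-b\geq(r+3)/2$, so $x\geq1$, and $x\geq2$ when $r=0$. Either way
$x\in X$.
\end{proof}

Table~\ref{tab:22} shows the array for $n=22$.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccccccc}
$y=3$ & 11,10,1 & 12,9,1 & 13,8,1 & 14,7,1 & 15,6,1 & 16,5,1 & 17,4,1 & 18,3,1 & 19,2,1 & 20,1,1\\
$y=2$ & 10,9,3 & 10,10,2 & 11,9,2 & 12,8,2 & 13,7,2 & 14,6,2 & 15,5,2 & 16,4,2 & 17,3,2 & 18,2,2\\
$y=1$ & 9,8,5 & 9,9,4 & 10,8,4 & 11,7,4 & 11,8,3 & 12,7,3 & 13,6,3 & 14,5,3 & 15,4,3 & 16,3,3\\
$y=0$ & 8,7,7 & 8,8,6 & 9,7,6 & 10,6,6 & 10,7,5 & 11,6,5 & 12,5,5 & 12,6,4 & 13,5,4 & 14,4,4\\
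\hline
$x$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10
\end{tabular}
\caption{\label{tab:22}The $40$ partitions in $P(22,3)$, with $k=4$, $r=-2$, and
$\ell=10$. The difference $\lambda_1-\lambda_3$ grows by $1$ with each step to the
right and by $3$ with each step up. For $m=5$, the four rows are the cycles.}
\end{table}

The lemma proves the first line of \eqref{eq:count}, the case $k=0$ being
trivial. For the second line, consider $P(6k+3,3)$. Subtracting $1$ from every
part matches its members having $\lambda_3\geq2$ with $P(6k,3)$, and there are
$3k+1$ members having $\lambda_3=1$. Hence
$p(6k+3,3)=3k^2+3k+1=(k+1)^3-k^3$.

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\mid p(n,3)$. By Proposition~\ref{prop:div}, $|r|\leq2$ and $m$ divides $k$
or $\ell$. If $k=0$, then $P(n,3)$ is empty and there is nothing to prove.
Otherwise, identify $P(n,3)$ with $R$ by Lemma~\ref{lem:rect}, so that
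$c_{LS}=x+3y\bmod m$.

If $m\mid k$, shift the columns cyclically:
\[
 \pi(x,y)=(x,\,y+2j),\qquad\text{with the second coordinate read modulo } k.
\]
If $m\nmid k$, then $m\mid\ell$ and $\ell\neq3k$. Thus $r\neq0$ and
$X=\{1,\dots,\ell\}$, and we shift the rows cyclically:
\[
 \pi(x,y)=(x+1,\,y),\qquad\text{with the first coordinate read modulo } \ell.
\]
In both cases $\pi$ is a permutation of $R$, and wrapping around changes a
coordinate by a multiple of $m$. Since $3\cdot2j\equiv1\pmod m$, in both cases
$\pi$ raises $x+3y$ by $1$ modulo $m$. Therefore $\pi$ maps each class $S_i$
bijectively onto $S_{i+1}$. Formulas \eqref{eq:Phi} and \eqref{eq:inverse} make
$\pi$ explicit on the partitions themselves.
\end{proof}

\section{Other Primes}\label{sec:other}

For primes $m\equiv1\pmod6$, it is stated in \cite[Section 8]{BEK} that $c_{LS}$
witnesses nine of the eleven progressions on which $m\mid p(n,3)$. The other two
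have $n\equiv3\pmod6$. The same section credits Eichhorn and Kronholm with the
fact that $c_{LS}$ is a supercrank modulo $2$. Lemma~\ref{lem:rect} recovers both
results, and shows that $c_{LS}$ fails throughout the two remaining progressions.

\begin{theorem}\label{thm:other}
Let $m\neq3$ be prime, and suppose that $m\mid p(n,3)$. Then $c_{LS}$ witnesses
this divisibility if and only if $n\not\equiv3\pmod6$. Moreover, $c_{LS}$ is a
supercrank modulo a prime $m$ if and only if $m\equiv2\pmod3$.
\end{theorem}

\begin{proof}
If $n\not\equiv3\pmod6$, then $m\mid k\ell$ by \eqref{eq:count}, and the proof in
Section~\ref{sec:proof} applies with $2j$ replaced by an inverse of $3$ modulo
$m$.

Let $n=6k+3$, where $k\geq1$ because $p(3,3)=1$. Put
$F_n(z)=\sum_{\lambda\in P(n,3)}z^{\lambda_1-\lambda_3}$. Splitting $P(n,3)$ as
at the end of Section~\ref{sec:coordinates}, and applying Lemma~\ref{lem:rect} to
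$P(6k,3)$, we get
\[
 F_n(z)=(1+z^2+z^3+\dots+z^{3k})\,\frac{1-z^{3k}}{1-z^3}
 +(z^{3k}+z^{3k+1}+\dots+z^{6k}).
\]
With $v=3k+2$, this becomes
\[
 (1-z)(1-z^3)F_n(z)=(1+z^2+z^{2v})-(z+z^v+z^{v+1}).
\]
If the $m$ classes had equal size, then $z^m-1$ would divide $(1-z)F_n(z)$, so
the multisets $\{0,2,2v\}$ and $\{1,v,v+1\}$ would agree modulo $m$. Locating $0$
in the second gives $v\equiv0$ or $v\equiv-1$. Locating $1$ in the first gives
$2v\equiv1$. Together these force $m\mid3$, a contradiction.

For the last statement, if $m\equiv2\pmod3$, then cubing is injective modulo $m$
and $m$ never divides $p(6k+3,3)$. If $m\equiv1\pmod3$, take $\omega$ of order
$3$ modulo $m$ and $k\equiv(\omega-1)^{-1}$. Then $k+1\equiv\omega k$, so $m$
divides $(k+1)^3-k^3=p(6k+3,3)$. Finally, $c_{LS}$ fails for $m=3$, since the
three partitions in $P(6,3)$ have $\lambda_1-\lambda_3=3,2,0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

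The supercrank property of $c_{LS}$ comes from a fact that involves no modulus.
For $n\not\equiv3\pmod6$, the factorization $p(n,3)=k\ell$ is realized by a
bijection onto a product of two sets, and $\lambda_1-\lambda_3$ is a sum of one
term from each factor. The hypothesis on $m$ serves only to make $3$ invertible
and to exclude $n\equiv3\pmod6$. By Theorem~\ref{thm:other}, a supercrank for a
prime $m\equiv1\pmod6$ would have to be a different statistic. We do not know
whether a comparably simple one exists.

\end{document}
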